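\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\om}{\omega}
\newcommand{\tta}{\theta}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{A short proof of the linear growth of quenched fluctuations\\ in the Kuramoto synchronization model}
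\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lu\c{c}on's theorem on the fluctuation SPDE of the Kuramoto model with weak binary disorder: the solution grows linearly in time along the rotation mode, at a Gaussian speed determined by the disorder. The generalized eigenvector responsible for this growth is obtained explicitly, by differentiating the stationary profile with respect to the frequency. One energy estimate shows that the semigroup is bounded on perturbations without mass, and this bound also controls the noise. No spectral decomposition is used. The proof gives a closed formula for the speed and a mean-square rate of convergence.
\end{abstract}

\section{Introduction}

\subsection{Synchronization of noisy rotators}

The Kuramoto model \cite{Acebron} describes $N$ phases on the circle $\bS=\bR/2\pi\bZ$ which attract each other with strength $K>0$:
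\begin{equation}\label{eq:micro}
\mathrm{d}\tta_{j,t}=\om_j\dd t-\frac KN\sum_{i=1}^N\sin(\tta_{j,t}-\tta_{i,t})\dd t+\mathrm{d}B_{j,t},\qquad j=1,\dots,N.
\end{equation}
The $B_j$ are independent Brownian motions. The frequencies $\om_j$, called the \emph{disorder}, are i.i.d.\ with a symmetric law $\mu$. As $N\to\infty$, the empirical measure of the pairs $(\tta_{j,t},\om_j)$ converges \cite{DPdH,Lucon2011} to $q_t(\tta,\om)\dd\tta\,\mu(\mathrm{d}\om)$, where
\begin{equation}\label{eq:mkv}
\partial_tq_t=\tfrac12\partial_\tta^2q_t-\partial_\tta\big(q_t\,(\om+\langle J*q_t\rangle_\mu)\big),\qquad J=-K\sin,
\end{equation}
and $\langle\cdot\rangle_\mu$ is the average over $\om$. For large $K$, this equation has nonconstant stationary solutions, called \emph{synchronized} \cite{Sakaguchi}.

\subsection{The fluctuation SPDE}

A finite sample of frequencies is usually not symmetric, and its asymmetry makes the synchronized population rotate at a speed of order $N^{-1/2}$ \cite{Balmforth}. This effect is absent from \eqref{eq:mkv}, but it is retained by the quenched central limit theorem of \cite{Lucon2011}. Around a synchronized solution $q$, the limit fluctuations solve
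\begin{equation}\label{eq:spde}
\eta_t=\eta_0+\int_0^tL\eta_u\dd u+W_t,
\end{equation}
where $L$ is the linearization of \eqref{eq:mkv} at $q$ and $W$ is a Gaussian noise. The main result of Lu\c{c}on \cite[Th.~2.10]{Lucon2014} concerns $K>1$ and $\mu=\frac12(\delta_{-\om_0}+\delta_{\om_0})$ with $\om_0$ small. It states that $\eta_t/t\to v\,\partial_\tta q$, where $v$ is a nondegenerate Gaussian function of the disorder. The fluctuations are therefore not self-averaging. Our purpose is to give a simpler proof of this theorem.

\subsubsection{Earlier work}

The proof in \cite{Lucon2014} has three parts. A solution of $Lp=\partial_\tta q$ is constructed by an extension of the Lax--Milgram theorem and shown to be smooth. The spectrum of $L$ is then located: one starts from the spectral gap without disorder, due to Bertini, Giacomin and Pakdaman \cite{BGP}, studies a second self-adjoint operator, and applies relative bounds, resolvent estimates and the stability of spectral projections. Finally, the noise is handled by a min-max comparison of eigenvalues and a splitting along spectral subspaces.

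A similar perturbative scheme gives the linear stability of $q$ in \cite{GLP}. Building on that work, Lu\c{c}on and Poquet \cite{LP} proved the rotation for the particle system \eqref{eq:micro} itself, and computed its speed to first order in the disorder. The method of \cite{BGP} was recently extended to interactions with two harmonics, without disorder, in \cite{MR}.

\subsubsection{The present approach}

We replace the three parts as follows.
\begin{enumerate}
\item The vector $p$ is explicit. It is the derivative of the stationary profile in $\om$, minus the multiple of the profile that cancels its mean field.
\item Subtracting a multiple of $p$ from $\eta_0$ removes the mass of both populations. It then suffices to know that $e^{tL}$ is \emph{bounded} on perturbations without mass. This follows from an energy estimate modulo $\partial_\tta q$, proved directly for $L$.
\item The same bound, applied to each Fourier mode, shows that the stochastic convolution exists and is of order at most $\sqrt t$.
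\end{enumerate}
We use no result of \cite{BGP,GLP,Lucon2014,LP}. We quote only two textbook facts: a generation criterion for semigroups, and the solvability of linear equations with additive noise.

Several ideas are borrowed. The weighted $H^{-1}$ scalar product and its Dirichlet form come from \cite{BGP}, and their version with disorder, identity \eqref{eq:form} below, is essentially \cite[Lemma~3.4]{Lucon2014}. For $\om_0=0$, our inequality \eqref{eq:coercive} is \cite[Prop.~2.3]{BGP}. Inequality \eqref{eq:variance} is a form of the Tur\'an inequality for Bessel functions, also used in \cite{BGP}; we prove it by the classical argument on ratios of power series \cite{BK}. Obtaining a Jordan chain by differentiating a family of waves with respect to its speed is standard for solitary waves, see e.g.\ \cite{PW}. We have not found formula \eqref{eq:p} in the literature on the Kuramoto model.

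\subsection{Organization of the paper}

Section~\ref{sec:results} contains the definitions and three theorems, the main one being Theorem~\ref{th:main}. They are proved in Sections~\ref{sec:jordan}, \ref{sec:bounded} and~\ref{sec:noise}. The appendix, which the main proof does not use, recovers the spectral theorem of \cite{Lucon2014} from the same energy estimate.

\section{Main definitions and results}\label{sec:results}

From now on $\mu=\frac12(\delta_{-\om_0}+\delta_{\om_0})$ with $\om_0>0$. A function or distribution $h(\tta,\om)$ is identified with the pair $(h_+,h_-)$, where $h_\pm=h(\cdot,\pm\om_0)$. A prime denotes $\partial_\tta$. We write $\int$ for $\int_\bS\mathrm{d}\tta$, and $\iint h=\frac12\int(h_++h_-)$. The letter $c$ denotes positive constants which may change from line to line.

\subsection{Stationary solutions of the McKean--Vlasov equation}

For $\om,x\in\bR$, Sakaguchi's profile \cite{Sakaguchi} can be written as
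\begin{equation}\label{eq:rho}
\varrho(\tta,\om,x)=\frac1{Z(\om,x)}\int_0^{2\pi}e^{x\cos\tta-x\cos(\tta-u)+2\om u}\dd u,
\end{equation}
where $Z$ is chosen so that $\int\varrho=1$. It is positive and smooth in all variables. The substitution $u\mapsto2\pi-u$ gives $\varrho(-\tta,-\om,x)=\varrho(\tta,\om,x)$. Applying $\partial_\tta+\partial_u$ to the integrand gives
\begin{equation}\label{eq:ode}
\tfrac12\varrho'=\big(\om-\tfrac x2\sin\tta\big)\varrho+\kappa,\qquad \kappa=\frac{1-e^{4\pi\om}}{2Z(\om,x)}.
\end{equation}
The moments
\[
\Psi(\om,x)=\int\varrho\cos\tta,\qquad s(\om,x)=\int\varrho\sin\tta
\]
are respectively even and odd in $\om$. A \emph{synchronized solution} is
\begin{equation}\label{eq:q}
q(\tta,\om)=\varrho(\tta,\om,2Kr),\qquad\text{where } r>0 \text{ solves } r=\Psi(\om_0,2Kr).
\end{equation}
For $K>1$ and small $\om_0$ such an $r$ exists (Lemma~\ref{lem:weak}), and our results hold for any choice of it. Since
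\begin{equation}\label{eq:field}
\langle J*h\rangle_\mu(\tta)=-K\sin\tta\iint h\cos+K\cos\tta\iint h\sin,
\end{equation}
we have $\langle J*q\rangle_\mu=-Kr\sin\tta$.

\subsection{The evolution operator and the distribution spaces}

The operator in \eqref{eq:spde} is
\begin{equation}\label{eq:L}
Lh=Fh-\big(q\,\langle J*h\rangle_\mu\big)',\qquad Fh=\tfrac12h''-\big((\om-Kr\sin\tta)h\big)'.
\end{equation}
Let $\mD$, $\bH^1$, $\bL^2$ and $\bH^{-1}$ be the spaces of pairs $h$ with $\iint h=0$ whose components lie in $\mathcal C^2(\bS)$, $H^1(\bS)$, $L^2(\bS)$ and $H^{-1}(\bS)$ respectively. We give $\bH^{-1}$ the norm $\|h\|^2=\sum_\pm\sum_{n\in\bZ}(1+n^2)^{-1}|\hat h_\pm(n)|^2$. Up to equivalence of norms, this is the space $\bH^{-1}_\mu$ of \cite{Lucon2014}. We set
\[
m(h)=\int h_+=-\int h_-,\qquad \bH_0=\{h\in\bH^{-1};\ m(h)=0\}.
\]
With domain $\bH^1$, the operator $L$ is the closure of $(L,\mD)$ and generates a semigroup $T(t)$ on $\bH^{-1}$ which preserves $m$ (Lemma~\ref{lem:gen}).

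\subsection{The Jordan block and the semigroup}

\begin{theo}\label{th:jordan}
Let $\om_0>0$ and let $q$ be a synchronized solution. The function
\begin{equation}\label{eq:p}
p=\partial_\om\varrho-\frac{\partial_\om s}{s}\,\varrho,\qquad\text{evaluated at } \om=\pm\om_0,\ x=2Kr,
\end{equation}
is well defined, belongs to $\mD$, and satisfies
\[
Lq'=0,\qquad Lp=q',\qquad m(p)=-\frac{\partial_\om s}{s}(\om_0,2Kr).
\]
For fixed $K>1$, one has $m(p)=-1/\om_0+O(\om_0)$ as $\om_0\to0$.
\end{theo}

\begin{theo}\label{th:bounded}
For every $K>1$, if $\om_0$ is small enough, there is $M<\infty$ such that $\|T(t)h\|\le M\|h\|$ for all $h\in\bH_0$ and $t\ge0$.
\end{theo}

\subsection{Long time behavior of the fluctuation SPDE}

As in \cite[\S5]{Lucon2014}, $\eta$ acts on test functions by $\eta(\varphi)=\eta_+(\varphi_+)+\eta_-(\varphi_-)$. The noise $W$ is centered Gaussian and independent of $\eta_0$, with
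\begin{equation}\label{eq:W}
\bE\big[W_t(\varphi)W_u(\psi)\big]=(t\wedge u)\iint\varphi'\psi'q.
\end{equation}
A \emph{weak solution} is a predictable $\bH^{-1}$-valued process, with almost surely locally integrable paths, which satisfies \eqref{eq:spde} when tested against any element of the domain of $L^*$.

The initial condition given by the central limit theorem is $\eta_0=X+C$. If $\gamma$ is the initial law of the phases, $X$ and $C$ are centered Gaussian fields with respective covariances
\[
\big\langle\Cov_\gamma(\varphi,\psi)\big\rangle_\mu\qquad\text{and}\qquad\Cov_\mu\Big(\int_\bS\varphi\dd\gamma,\int_\bS\psi\dd\gamma\Big).
\]
The field $C$ represents the disorder, and it is held fixed in the quenched setting.

\begin{theo}\label{th:main}
For every $K>1$ there is $\om_\star>0$ such that the following holds for $0<\om_0<\om_\star$. For every $\bH^{-1}$-valued $\eta_0$ independent of $W$, equation \eqref{eq:spde} has a unique weak solution in $\bH^{-1}$. With $v=m(\eta_0)/m(p)$ and $c=c(K,\om_0)$,
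\begin{equation}\label{eq:rate}
\bE\Big[\|\eta_t-t\,v\,q'\|^2\,\Big|\,\eta_0\Big]\le c\,\big(1+t+\|\eta_0\|^2\big),\qquad t\ge0.
\end{equation}
In particular $\eta_t/t\to v\,q'$ in probability, hence in law, as $t\to\infty$.

If $\eta_0=X+C$, then $v$ depends only on $C$, and the convergence holds for fixed $C$. As a function of $C$, the speed $v$ is a centered Gaussian variable with variance
\begin{equation}\label{eq:sigma}
\sigma_v^2=\Big(2\int p_+\Big)^{-2}=\Big(\frac{s}{2\,\partial_\om s}(\om_0,2Kr)\Big)^2\in(0,\infty).
\end{equation}
Every solution of $Lp=q'$ in $\mD$ gives the same value of $\int p_+$.
\end{theo}

\subsection{Comments on Theorem~\ref{th:main}}

Theorem~\ref{th:main} contains \cite[Th.~2.10]{Lucon2014}, and adds the rate \eqref{eq:rate} and the second expression in \eqref{eq:sigma}. As in that paper, the disorder is binary and weak, and we make no claim for large $\om_0$.

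The density of $\eta$ with respect to $\mathrm{d}\tta\otimes\mu$ is $(2\eta_+,2\eta_-)$. The corresponding angular velocity is thus $-2v=2\om_0\,m(\eta_0)(1+O(\om_0^2))$, which agrees with the first-order drift found in \cite{LP}.

\section{The explicit Jordan block (Proof of Theorem~\ref{th:jordan})}\label{sec:jordan}

We need two facts about the stationary profiles.

\begin{lem}\label{lem:s}
For $x>0$ one has $|\kappa|\le|\om|/2\pi$ and $s=2\om\Gamma/x$, where $\Gamma(\om,x)=1-4\pi^2/\int\varrho^{-1}$ is smooth, positive, and even in $\om$.
\end{lem}

\begin{proof}
Integrate \eqref{eq:ode} over $\bS$, first as it stands and then after division by $\varrho$:
\[
0=\om-\tfrac x2s+2\pi\kappa,\qquad 0=2\pi\om+\kappa\int\varrho^{-1}.
\]
By \eqref{eq:ode}, $\varrho$ is not constant, so $\int\varrho^{-1}>4\pi^2$ by the Cauchy--Schwarz inequality. The claims follow.
\end{proof}

\begin{lem}\label{lem:weak}
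Let $K>1$. The equation $r=\Psi(\om_0,2Kr)$ has a positive solution for small $\om_0$, and exactly one, $r_0$, for $\om_0=0$. As $\om_0\to0$, all positive solutions tend to $r_0$, so that $q_\pm$ tend in $\mathcal C^1(\bS)$ to the density $q_0\propto e^{2Kr_0\cos\tta}$. Moreover,
\begin{equation}\label{eq:variance}
\int(\cos\tta-r_0)^2q_0<\frac1{2K}.
\end{equation}
\end{lem}

\begin{proof}
Since $\Psi(\om,0)=0$, the function $f=\Psi/x$ extends smoothly to $\bR^2$. Since $\Psi<1$, positive solutions $r$ correspond to roots $x=2Kr\in(0,2K)$ of $f(\om_0,x)=1/2K$.

We have $\Psi(0,x)=\partial_x\log I_0(x)$, where $I_0(x)=\frac1{2\pi}\int e^{x\cos\tta}=\sum_{n\ge0}(x/2)^{2n}/n!^2$. For $x>0$, let $Y$ be a random integer with $\mathbf P(Y=n)$ proportional to $(x/2)^{2n}/n!^2$. Termwise differentiation gives
\[
f(0,x)=\frac12\,\bE\Big[\frac1{Y+1}\Big],\qquad \partial_xf(0,x)=\frac1x\Cov\Big(Y,\frac1{Y+1}\Big)<0.
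\]
Also $f(0,0)=1/2>1/2K>f(0,2K)$. Hence $f(0,\cdot)=1/2K$ has exactly one root $x_0=2Kr_0$ in $[0,2K]$, and $x_0>0$. The inequalities at the two endpoints persist for small $\om_0$, which gives existence. By compactness, all roots tend to $x_0$ as $\om_0\to0$. Finally, the left side of \eqref{eq:variance} equals
\[
\partial_x\Psi(0,x_0)=f(0,x_0)+x_0\,\partial_xf(0,x_0)<1/2K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:jordan}]
Keep $x=2Kr$ fixed. By \eqref{eq:ode}, the identity $F\varrho=0$ holds for \emph{every} real $\om$. Differentiating it in $\tta$ and in $\om$ gives
\[
Fq'=\big(q\,\langle J*q'\rangle_\mu\big)',\qquad F\partial_\om\varrho=q'.
\]
The first identity says that $Lq'=0$. By Lemma~\ref{lem:s}, $s(\pm\om_0,x)\ne0$, so $p$ is well defined, and the second identity gives $Fp=q'$.

By construction, $\int p_\pm\sin=0$. Since $p(-\tta,-\om)=-p(\tta,\om)$, we also have $\iint p=\iint p\cos=0$. Thus $p\in\mD$ and, by \eqref{eq:field}, $\langle J*p\rangle_\mu=0$. Therefore $Lp=Fp=q'$.

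Finally, $\int\varrho=1$ and $\int\partial_\om\varrho=0$, so
\begin{equation}\label{eq:mass}
m(p)=-\frac{\partial_\om s}{s}(\om_0,2Kr)=-\frac1{\om_0}-\frac{\partial_\om\Gamma}{\Gamma}(\om_0,2Kr).
\end{equation}
The last term is $O(\om_0)$, because $\Gamma$ is smooth, positive and even in $\om$, and $r\to r_0>0$.
\end{proof}

\begin{rem}
It was conjectured in \cite[Rem.~2.7]{Lucon2014} that $m(p)=-1/\om_0$. By \eqref{eq:mass}, this is correct to leading order. The correction does not vanish identically in $(\om,x)$: since $|s|\le1$, the positive function $\Gamma(\cdot,x)$ tends to $0$ at infinity and so is not constant.
\end{rem}

\section{Boundedness of the semigroup (Proof of Theorem~\ref{th:bounded})}\label{sec:bounded}

\subsection{The operator $L$ generates a semigroup}

By \eqref{eq:L}, the first-order operator $B=L-\frac12\partial_\tta^2$ is bounded from $\bL^2$ to $\bH_0$.

\begin{lem}\label{lem:gen}
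With domain $\bH^1$, the operator $L$ is the closure of $(L,\mD)$ in $\bH^{-1}$. It generates a strongly continuous analytic semigroup $T(t)$, and $m(T(t)h)=m(h)$.
\end{lem}

\begin{proof}
Let $R_z=(z-\frac12\partial_\tta^2)^{-1}$ for $\Re z\ge1$. Fourier series show that $R_z$ has norm at most $1/|z|$ on $\bH^{-1}$, and at most $c|z|^{-1/2}$ from $\bH^{-1}$ to $\bL^2$. So $\|BR_z\|\le\frac12$ when $\Re z$ is large. Then $z-L:\bH^1\to\bH^{-1}$ is an isomorphism with inverse $R_z(1-BR_z)^{-1}$, and $\|(z-L)^{-1}\|\le2/|z|$. A densely defined operator with such a resolvent bound on a right half-plane generates a strongly continuous analytic semigroup \cite[Prop.~2.1.11 and~2.1.4]{Lunardi}. The other claims hold because $\mD$ is dense in $\bH^1$ and $m(Lh)=0$.
\end{proof}

\subsection{An energy estimate modulo rotations}

For $h,g\in\bH_0$, let $\mH,\mG$ be their primitives, normalized by $\int\mH_\pm/q_\pm=\int\mG_\pm/q_\pm=0$. Set
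\[
(h,g)_q=\iint\frac{\mH\mG}q,\qquad \|h\|_q^2=(h,h)_q,\qquad |h|_q^2=\iint\frac{h^2}q\quad(\text{if }h\in\bL^2).
\]
Because $\mG$ is normalized, any primitive of $h$ may be used to compute $(h,g)_q$. Also, $\|h\|_q^2$ is the least value of $\iint\mH^2/q$ over all primitives. Hence $\|\cdot\|_q$ is equivalent to $\|\cdot\|$ on $\bH_0$, and Wirtinger's inequality gives
\begin{equation}\label{eq:poincare}
\|h\|_q^2\le\frac{\max q}{\min q}\,|h|_q^2.
\end{equation}
Let $\Pi$ be the $(\cdot,\cdot)_q$-orthogonal projection of $\bH_0$ onto the orthogonal complement of $q'$.

\begin{prop}\label{prop:energy}
For $K>1$ there is $\lambda>0$ such that, for small $\om_0$,
\[
(Lh,\Pi h)_q\le-\lambda\|\Pi h\|_q^2,\qquad h\in\bH^1\cap\bH_0.
\]
\end{prop}

\begin{proof}
In this proof the constants depend only on $K$. By Lemma~\ref{lem:weak}, the quantities $\max q$, $1/\min q$, $|q'|_q$ and $1/\|q'\|_q$ stay bounded as $\om_0\to0$.

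\smallskip\noindent\emph{Step 1: $L$ is almost symmetric.} By \eqref{eq:ode} and $J=K\cos'$,
\[
Lh=\Big[q\Big(\frac h{2q}-K\langle\cos*h\rangle_\mu\Big)'+\frac{\kappa h}q\Big]'.
\]
Use the bracket as a primitive of $Lh$ and integrate by parts. For $h,g\in\bH^1\cap\bH_0$ this gives
\begin{equation}\label{eq:form}
(Lh,g)_q=-\mE(h,g)+\mR(h,g),
\end{equation}
where
\[
\mE(h,g)=\frac12\iint\frac{hg}q-K\iint h\cos\iint g\cos-K\iint h\sin\iint g\sin,\qquad \mR(h,g)=\iint\frac{\kappa h\mG}{q^2}.
\]
The form $\mE$ is symmetric, and $|\mR(h,g)|\le c\,\om_0|h|_q\|g\|_q$ by Lemma~\ref{lem:s}.

\smallskip\noindent\emph{Step 2: $\mE$ is coercive on a complement of $q'$.} Fix $h$. Since $\iint q'\sin=-r\ne0$, we can add a multiple of $q'$ to $h$ to obtain $g$ with $\iint g\sin=0$. As $\iint g=0$, the Cauchy--Schwarz inequality gives
\[
\Big(\iint g\cos\Big)^2=\Big(\iint g\,(\cos\tta-r)\Big)^2\le|g|_q^2\iint(\cos\tta-r)^2q.
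\]
By Lemma~\ref{lem:weak}, there is therefore $\delta=\delta(K)>0$ such that, for small $\om_0$,
\begin{equation}\label{eq:coercive}
\mE(g,g)\ge\Big(\frac12-K\iint(\cos\tta-r)^2q\Big)|g|_q^2\ge\delta|g|_q^2.
\end{equation}

\smallskip\noindent\emph{Step 3: the projection costs only $O(\om_0)$.} We have $Lh=Lg$ and $\Pi h=\Pi g=g-\beta q'$, with $|\beta|\le\|g\|_q/\|q'\|_q\le c|g|_q$. Since $Lq'=0$, identity \eqref{eq:form} gives $\mE(g,q')=\mE(q',g)=\mR(q',g)$. Hence
\[
(Lh,\Pi h)_q=-\mE(g,g)+\beta\,\mR(q',g)+\mR(g,\Pi g).
\]
By \eqref{eq:poincare}, $\|\Pi g\|_q\le\|g\|_q\le c|g|_q$, so that
\begin{equation}\label{eq:key}
\big|(Lh,\Pi h)_q+\mE(g,g)\big|\le c\,\om_0|g|_q^2.
\end{equation}
Once $c\,\om_0\le\delta/2$, we obtain $(Lh,\Pi h)_q\le-\frac\delta2|g|_q^2\le-\lambda\|\Pi h\|_q^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounded}]
For $h\in\bH^1\cap\bH_0$, the path $h_t=T(t)h$ stays in $\bH^1\cap\bH_0$, and $\frac{\mathrm d}{\mathrm dt}\|\Pi h_t\|_q^2=2(Lh_t,\Pi h_t)_q$. By Proposition~\ref{prop:energy} and density,
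\begin{equation}\label{eq:decay}
\|\Pi T(t)h\|_q\le e^{-\lambda t}\|h\|_q,\qquad h\in\bH_0.
\end{equation}
Since $T(1)q'=q'$, we have
\[
T(n+1)h-T(n)h=(T(1)-1)\,\Pi T(n)h,
\]
and the right side has norm at most $c\,e^{-\lambda n}\|h\|$. Summing over $n$ bounds $T(n)$ on $\bH_0$ uniformly in $n$. As $T(t)$ is bounded for $t\in[0,1]$, the theorem follows.
\end{proof}

\section{Linear growth of the fluctuation process (Proof of Theorem~\ref{th:main})}\label{sec:noise}

Choose $\om_\star$ so that, for $0<\om_0<\om_\star$, Theorem~\ref{th:bounded} applies and $m(p)\ne0$. The latter is possible by Theorem~\ref{th:jordan}. Constants may now depend on $K$ and $\om_0$.

\subsection{The noise, and existence and uniqueness}

We use the following standard result.

\begin{prop}[{\cite[Th.~5.2 and~5.4]{DPZ}}]\label{prop:dpz}
Let $L$ generate a strongly continuous semigroup $T(t)$ on a separable Hilbert space. Let $W$ be a Wiener process, possibly cylindrical, with bounded covariance operator $Q$, and let $\eta_0$ be independent of $W$. Suppose that
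\[
V(t)=\int_0^t\Tr\big(T(u)QT(u)^*\big)\dd u<\infty\qquad\text{for all }t.
\]
Then \eqref{eq:spde} has a unique weak solution, namely $\eta_t=T(t)\eta_0+W_L(t)$ with $W_L(t)=\int_0^tT(t-u)\dd W_u$. Moreover, $\bE\|W_L(t)\|^2=V(t)$.
\end{prop}

By \eqref{eq:W}, our noise has covariance $Q=\Sigma\Sigma^*$ in $\bH^{-1}$, where $\Sigma f=(\sqrt{q/2}\,f)'$ is bounded from $L^2(\bS)^2$ to $\bH_0$.

\begin{lem}\label{lem:noise}
For all $t\ge0$, one has $V(t)\le c(1+t)$.
\end{lem}

\begin{proof}
After normalization, the pairs $(\cos n\tta,0)$, $(\sin n\tta,0)$, $(0,\cos n\tta)$ and $(0,\sin n\tta)$, $n\ge1$, form an orthonormal basis of $\bH_0$. If $\phi$ is a basis vector of frequency $n$, then $B\phi\in\bH_0$, $\|B\phi\|\le cn$, and
\[
\frac{\mathrm d}{\mathrm dt}T(t)\phi=T(t)L\phi=-\frac{n^2}2\,T(t)\phi+T(t)B\phi.
\]
By Theorem~\ref{th:bounded}, the last term has norm at most $cn$ for all $t$. Integrating, we get $\|T(t)\phi\|\le e^{-n^2t/2}+c/n$. Since $\Tr(T(u)QT(u)^*)$ is the squared Hilbert--Schmidt norm of $T(u)\Sigma$,
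\[
V(t)\le\|\Sigma\|^2\sum_\phi\int_0^t\|T(u)\phi\|^2\dd u\le c\sum_{n\ge1}\frac{1+t}{n^2}.\qedhere
\]
\end{proof}

Existence and uniqueness follow from Proposition~\ref{prop:dpz}.

\subsection{The linear asymptotics and the law of the speed}

By Theorem~\ref{th:jordan}, $T(t)p=p+tq'$. With $v=m(\eta_0)/m(p)$, the difference $\eta_0-vp$ lies in $\bH_0$, and
\begin{equation}\label{eq:split}
T(t)\eta_0=t\,v\,q'+v\,p+T(t)(\eta_0-vp).
\end{equation}
By Theorem~\ref{th:bounded}, the last two terms have norm at most $c\|\eta_0\|$. Together with Lemma~\ref{lem:noise} and the independence of $W$ and $\eta_0$, this proves \eqref{eq:rate}.

Now let $\eta_0=X+C$. The field $X$ has Fourier coefficients of bounded variance and vanishes on test functions that do not depend on $\tta$. So $X\in\bH_0$ almost surely. The covariance of $C$ shows that $C=(\zeta\gamma,-\zeta\gamma)\in\bH^{-1}$, where $\zeta$ is centered Gaussian with variance $\frac14$. Hence $v=\zeta/m(p)$, which gives \eqref{eq:sigma}. For fixed $C$, the convergence follows from \eqref{eq:rate} applied to the initial condition $X+C$.

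Finally, if $\tilde p\in\mD$ satisfies $L\tilde p=q'$, then $T(t)\tilde p=\tilde p+tq'$. Comparing with \eqref{eq:split} for $\eta_0=\tilde p$ as $t\to\infty$ gives $m(\tilde p)=m(p)$. Theorem~\ref{th:main} is proved.\qed

\appendix
\section{Position of the spectrum}

The estimate \eqref{eq:key} also yields the description of the spectrum in \cite[Th.~2.8]{Lucon2014}. Let $\mE_0$, $\Pi_0$ and $\|\cdot\|_{q_0}$ be the objects of Section~\ref{sec:bounded} with $q_0$ in place of $q$, and identify a function $u$ on $\bS$ with the pair $(u,u)$. The spectral gap $\lambda_K$ of the model without disorder is the best constant in the inequality $\mE_0(u,u)\ge\lambda_K\|\Pi_0u\|_{q_0}^2$ for $\int u=0$. Put $\Lambda=\min(\lambda_K,\frac12e^{-4Kr_0})$.

\begin{prop}
The operator $L$ has compact resolvent and generates an analytic semigroup. Let $K>1$ and $\varepsilon>0$. For small $\om_0$, the generalized kernel of $L$ is $\Span(q',p)$, and every nonzero eigenvalue $z$ satisfies $|\arg(-z)|\le\varepsilon$ and $|z|\ge(1-\varepsilon)\Lambda$.
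\end{prop}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:gen}, since $\bH^1$ embeds compactly in $\bH^{-1}$.

Let $h$ be in the generalized kernel. After subtracting a multiple of $p$, we may assume that $h\in\bH_0$. Then $\Pi T(t)h$ is a polynomial in $t$, and it tends to $0$ by \eqref{eq:decay}. So $\Pi h=0$, that is, $h\in\Span(q')$.

Now let $Lh=zh$ with $z\ne0$ and $h\ne0$. Then $h\in\bH_0$, and the function $g$ of Step~2 is nonzero. Estimates \eqref{eq:coercive} and \eqref{eq:key} hold equally for the Hermitian extensions of the forms. They give
\begin{equation}\label{eq:eig}
-z\,\|\Pi g\|_q^2=(1+O(\om_0))\,\mE(g,g),
\end{equation}
so $\arg(-z)=O(\om_0)$. Write $g=(u+w,u-w)$. By \eqref{eq:poincare} for $q_0$,
\[
\mE_0(g,g)=\mE_0(u,u)+\tfrac12|w|_{q_0}^2\ge\Lambda\big(\|\Pi_0u\|_{q_0}^2+\|w\|_{q_0}^2\big)=\Lambda\|\Pi_0g\|_{q_0}^2.
\]
Since $q\to q_0$ in $\mathcal C^1$, replacing $q_0$ by $q$ changes each end of this chain by $o(1)|g|_q^2$, uniformly in $g$. By \eqref{eq:coercive}, this error is $o(1)\mE(g,g)$. Thus $(1+o(1))\mE(g,g)\ge\Lambda\|\Pi g\|_q^2$, and \eqref{eq:eig} gives $|z|\ge(1-o(1))\Lambda$.
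\end{proof}

\end{document}
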